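\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lb}{\lambda}
\newcommand{\li}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\PN}{\mathcal{P}_N}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\be}{\boldsymbol{\epsilon}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bo}{\boldsymbol{0}}
\newcommand{\pq}{\left[\begin{smallmatrix}\bd\\ \be\end{smallmatrix}\right]}
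\newcommand{\mpq}{\left[\begin{smallmatrix}-\bd\\ -\be\end{smallmatrix}\right]}

\begin{document}

\title[The Riemann-Hilbert problem on singular $Z_N$ curves]
{Singular $Z_N$ curves and the Riemann-Hilbert problem:
a short proof of the $\theta$-function formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enolski and Grava solved the $N\times N$ Riemann-Hilbert problem with
$2m+2$ singular points and cyclic quasi-permutation jump matrices. Each
entry of their solution is an algebraic function times a quotient of
$\theta$-functions of the curve $y^N=p(\lb)q(\lb)^{N-1}$. We prove their
theorem in full from one Cauchy integral in the plane, one Abelian
integral of the third kind, and Liouville's theorem. The proof does not
use Riemann's theorem on the zeros of the $\theta$-function, the vector of
Riemann constants, non-special divisors, the prime form, the Szeg\"o
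kernel or Fay's identity. The inequality $\theta(\bo)\neq0$, which the
formula presupposes, is proved along the way. The same argument gives the
inverse of the solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Riemann-Hilbert problem (R-H problem) asks for a Fuchsian system with
prescribed singular points and monodromy. Following Plemelj \cite{pl64},
one joins the singular points by a line $\li$ and looks for a matrix
$Y(\lb)$, holomorphic off $\li$, whose boundary values differ by
prescribed constant factors. If these factors are quasi-permutation
matrices, the problem becomes a scalar one on a branched covering of the
sphere, as in the work of Zverovich \cite{zv71}.

For $2\times2$ matrices the solution in $\theta$-functions is due to
Kitaev and Korotkin \cite{kk98} and to Deift, Its, Kapaev and Zhou
\cite{dikz99}. Korotkin \cite{kor04} treated arbitrary quasi-permutation
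monodromy by means of the Szeg\"o kernel. For the cyclic coverings
$y^N=p(\lb)q(\lb)^{N-1}$, Enolski and Grava \cite[Theorem 5.1]{eg04}
obtained the explicit formula
\begin{equation}\label{intro}
Y_{rs}(\lb)=X_{rs}(\lb)\,
\frac{\theta\pq\Bigl(\int_{P_0^{(r)}}^{P^{(s)}}\dd\bv\Bigr)}
{\theta\Bigl(\int_{P_0^{(r)}}^{P^{(s)}}\dd\bv\Bigr)}\,
\frac{\theta(\bo)}{\theta\pq(\bo)},
\end{equation}
where $X$ is algebraic and $\bd,\be$ are given by logarithms of the
entries of the jump matrices.

The jumps of \eqref{intro} are easy to check. The difficulty is to show
that $\theta(\bo)\ne0$, that $X_{rs}$ cancels every zero of the
denominator, and that $\det Y\neq0$. The proof in \cite{eg04} finds the
characteristics of the branch points and from them the vector of Riemann
constants. (The latter calculation is only indicated, both there and in
\cite{eg06}.) It shows that certain divisors are non-special, applies
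Riemann's vanishing theorem, and identifies $X$ with a Szeg\"o kernel.
The determinant is then evaluated by Fay's identity \cite{fa73}.
Korotkin's general theorem rests on the prime form and Fay's identity too,
and its signs depend on a half-period defined through the Riemann
constants. Kuijlaars and Mo \cite{km11} gave a more elementary
construction for $N=2$, real branch points and unitary jumps. It uses
differentials of the third kind and proves solvability, but it does not
give the $\theta$-function formula.

Our proof never locates the zeros of a $\theta$-function. Write
$\bu_{rs}$ for the integral in \eqref{intro}. We construct holomorphic
functions $\Phi_{rs}$ whose jumps cancel the non-constant part of the
jumps of $\theta(\bu_{rs})$. Because of the $Z_N$ symmetry, the main
factor of $\Phi_{rs}$ is the same on all sheets, and so it is given by an
ordinary Cauchy integral. The matrix with entries
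$\Phi_{rs}\,\theta\pq(\bu_{rs})/\theta\pq(\bo)$ is visibly holomorphic and
solves the problem. For zero characteristics, Liouville's theorem gives
\[
\Phi_{rs}\,\theta(\bu_{rs})=\theta(\bo)\,X_{rs},
\]
and the same argument shows that $\theta(\bo)\ne0$. This proves
\eqref{intro}. One more use of Liouville's theorem inverts $Y$.

Several ingredients are borrowed. The matrix $X$, the homology basis and
the jump relations of the Abelian integrals come from \cite{eg04}; we
verify what we need about them. The function $\Phi_{rs}$ takes the place
of $\lb-\lb_0$ divided by the prime form in \cite{kor04}. Cauchy integrals
and exponentials of integrals of the third kind are the traditional tools
for scalar jump problems \cite{mu53,zv71,km11}. The Liouville argument is
the usual uniqueness proof for R-H problems. Passing to the first
derivative of $\theta$ that does not vanish identically is a device
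familiar from proofs of Riemann's singularity theorem. What we believe to
be new is the construction of $\Phi_{rs}$ in Section~\ref{s:curve} and the
way it replaces the theory of the $\theta$-divisor.

Section~\ref{s:rh} states the R-H problem. Section~\ref{s:back} lists the
classical facts that we quote. Section~\ref{s:curve} describes the curve
and constructs $\Phi_{rs}$. The theorem is stated and proved in
Section~\ref{s:main}, and the last section comments on the scope of the
method.

\section{The Riemann-Hilbert problem of rank $N$}\label{s:rh}
Fix $N\ge2$, $m\geq1$ and complex numbers $\lb_1,\dots,\lb_{2m+1}$ with
increasing real parts. Let $\li$ be the oriented polygonal line that comes
from $\infty$, visits these points in order and returns to $\infty$. Its
open arcs are
\[
I_0=(\infty,\lb_1),\qquad I_k=(\lb_k,\lb_{k+1})\ \ (1\le k\le 2m),\qquad
I_{2m+1}=(\lb_{2m+1},\infty).
\]
We call the odd arcs \emph{cuts} and the even arcs \emph{gaps}. The
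domains to the left and right of $\li$ are $C_+$ and $C_-$, and
superscripts $\pm$ denote boundary values from them.

Put $g=(N-1)m$. In any list of $g$ objects, the object numbered $k+(s-1)m$
will carry the double index $k,s$, with $1\le k\le m$ and $1\le s\le N-1$.
Given non-zero constants $c_{k,s}$ and $d_{k,s}$, we extend them by
\[
c_{k,N}=c_{m+1,s}=1,\qquad d_{k,N}=(d_{k,1}\cdots d_{k,N-1})^{-1},\qquad
d_{0,s}=1 .
\]
The sheet indices $r,s,t$ range over $1,\dots,N$, and $N+1$ is read as
$1$. Let $\eta_s=1$ for $s<N$ and $\eta_N=(-1)^{N-1}$. Let $\PN$ be the
orthogonal matrix with $\eta_s$ in position $(s+1,s)$ and zeros elsewhere.
The jump matrices of \cite[\S2]{eg04} are
\begin{equation}\label{G}
\begin{aligned}
G_{2k}&=\mathrm{diag}(d_{k,1},\dots,d_{k,N}), && 0\le k\le m,\\
G_{2k-1}&=T_k\PN T_k^{-1},\quad T_k=\mathrm{diag}(c_{k,1},\dots,c_{k,N}),
&& 1\le k\le m+1 .
\end{aligned}
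\end{equation}
Inverting all the constants replaces each $G_k$ by $(G_k^{\top})^{-1}$.

Set $\nu=\frac{N-1}{2N}$. We call a function \emph{admissible} if it is
holomorphic in $C_+\cup C_-$, extends continuously to each $I_k$ from each
side, is $O(|\lb-\lb_k|^{-\nu})$ at each $\lb_k$, and is $O(|\lb|^{\nu})$
at infinity. Since $2\nu<1$, its boundary values are also limits in $L_2$,
as required in \cite{eg04} (at infinity, in the parameter $1/\lb$).

Given $\lb_0\in C_+$, the R-H problem is to find an admissible
$N\times N$ matrix $Y$ with
\begin{equation}\label{RH}
Y^-=Y^+G_k\ \text{ on } I_k\quad(0\le k\le 2m+1),\qquad Y(\lb_0)=1_N .
\end{equation}
Entry by entry, the jump conditions are
\begin{equation}\label{entries}
Y_{rs}^-=d_{k,s}\,Y_{rs}^+\ \text{ on } I_{2k},\qquad
Y_{rs}^-=\eta_s\frac{c_{k,s+1}}{c_{k,s}}\,Y_{r,s+1}^+\ \text{ on } I_{2k-1}.
\end{equation}

\begin{lemma}\label{liouville}
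Let $A$ and $B$ be admissible matrices with $N$ columns. If $A$ has the
jumps $G_k$ and $B$ has the jumps $(G_k^{\top})^{-1}$, then $AB^{\top}$ is
constant.
\end{lemma}
\begin{proof}
The product has no jumps, so it is holomorphic except at the points
$\lb_k$ and $\infty$. There it grows with exponent at most $2\nu<1$. These
singularities are therefore removable, and Liouville's theorem applies.
\end{proof}

\section{Riemann surfaces, $\theta$-functions and Cauchy integrals}
\label{s:back}

\subsection{Differentials}
Let $\Cc$ be a compact Riemann surface of genus $g$ with a canonical
homology basis $\alpha_j,\beta_j$. We use the following consequences of
Riemann's bilinear relations \cite[Chapter III]{fk80}.

A holomorphic differential is determined by its $\alpha$-periods. There is
a basis $\dd\bv=(\dd v_1,\dots,\dd v_g)$ of such differentials whose
matrix of $\alpha$-periods is the identity. Its matrix $\Pi$ of
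$\beta$-periods is symmetric, and $\mathrm{Im}\,\Pi>0$. For two points
$Q\neq R$ there is a differential $\omega$ whose only poles are simple
poles at $Q$ and $R$, with residues $1$ and $-1$, such that
\[
\oint_{\alpha_j}\omega=0,\qquad
\oint_{\beta_j}\omega=2\pi\ii\int_R^Q\dd v_j .
\]
Here the cycles are the sides of a canonical dissection that avoids $Q$
and $R$, and the last integral is taken inside the dissected surface.

Put $\chi=\exp\int\omega$, and let $\langle\,,\rangle$ be the standard
bilinear form on $\C^g$. We obtain the following statement.
\begin{itemize}
\item[($\ast$)] For any value $\bz_0$ of $\int_R^Q\dd\bv$ there is a
multi-valued meromorphic function $\chi$ with divisor $Q-R$ that is
multiplied by $\ee^{2\pi\ii\langle\bn,\bz_0\rangle}$ along any loop
homologous to $\sum_j(a_j\alpha_j+n_j\beta_j)$.
\end{itemize}
Any value is allowed because another path adds $\ba'+\Pi\bn'$ to $\bz_0$,
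with $\ba',\bn'\in\Z^g$, and it is then enough to multiply $\chi$ by
$\exp\bigl(2\pi\ii\langle\bn',\int\dd\bv\rangle\bigr)$.

\subsection{$\theta$-functions}
For $\bd,\be\in\C^g$ the series
\[
\theta\pq(\bz)=\sum_{\boldsymbol{l}\in\Z^g}
\exp\bigl(\pi\ii\langle\boldsymbol{l}+\bd,\Pi(\boldsymbol{l}+\bd)\rangle
+2\pi\ii\langle\boldsymbol{l}+\bd,\bz+\be\rangle\bigr)
\]
defines an entire function of $\bz$. For $\bd=\be=\bo$ we write $\theta$.
This function is not identically zero, since its Fourier coefficients are
non-zero. Changing the summation index gives
$\theta\mpq(\bo)=\theta\pq(\bo)$ and, for $\ba,\bn\in\Z^g$,
\begin{equation}\label{period}
\begin{aligned}
\theta\pq(\bz+\ba)&=\ee^{2\pi\ii\langle\bd,\ba\rangle}\,\theta\pq(\bz),\\
\theta\pq(\bz')&=\ee^{-2\pi\ii\langle\be,\bn\rangle}\,
\ee^{-\pi\ii\langle\bn,\bz'+\bz\rangle}\,\theta\pq(\bz),
\qquad \bz'=\bz+\Pi\bn .
\end{aligned}
\end{equation}

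\subsection{Cauchy integrals}
Let $f$ be H\"older continuous on a segment $[a,b]$, and let
$F(\lb)=\int_a^b f(\xi)(\xi-\lb)^{-1}\dd\xi$. Then $F$ is holomorphic off
the segment, vanishes at infinity, and has continuous boundary values on
$(a,b)$. Moreover \cite[Chapters 2 and 4]{mu53},
\begin{equation}\label{plemelj}
F^+-F^-=2\pi\ii f,\qquad
F(\lb)=\begin{cases}-f(a)\log(\lb-a)+O(1),&\lb\to a,\\
\phantom{-}f(b)\log(\lb-b)+O(1),&\lb\to b.\end{cases}
\end{equation}

\section{The $Z_N$ curve}\label{s:curve}

\subsection{Sheets, cycles and Abelian integrals}
Let
\[
p(\lb)=\prod_{k=0}^m(\lb-\lb_{2k+1}),\qquad
q(\lb)=\prod_{k=1}^m(\lb-\lb_{2k}).
\]
The function $p/q$ has a holomorphic logarithm $\ell$ off the closed cuts,
and $\ell^-=\ell^++2\pi\ii$ on each cut. We define the powers of the $N$
roots $w_s$ of $p/q$ by
\[
w_s(\lb)^{\mu}=\exp\Bigl(\frac{\mu}{N}\bigl(\ell(\lb)+2\pi\ii(s-1)\bigr)\Bigr),
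\qquad s=1,\dots,N .
\]
Put $\kappa=\frac{N-1}2=N\nu$. If $\mu\in\kappa+\Z$, then
\begin{equation}\label{wjump}
(w_s^{\mu})^-=\eta_s\,(w_{s+1}^{\mu})^+\quad\text{on the cuts.}
\end{equation}

From now on $\Cc$ is the compact Riemann surface of $y^N=p\,q^{N-1}$. Its
sheet $s$ consists of the points $P^{(s)}=(\lb,q(\lb)w_s(\lb))$. Along
each cut, the $-$ bank of sheet $s$ is glued to the $+$ bank of sheet
$s+1$. There is one point over each $\lb_k$ and one point $P_\infty$ over
$\infty$, so the genus is $g$. The automorphism
$J(\lb,y)=(\lb,\ee^{2\pi\ii/N}y)$ sends sheet $s$ to sheet $s+1$ and fixes
$P_\infty$.

For $1\le k\le m$, let $\alpha_{k,s}$ be an anticlockwise loop on sheet
$s$ around the first $k$ cuts. Let $\gamma_{k,s}$ be the lift of $I_{2k}$
to sheet $s$, run from $\lb_{2k+1}$ to $\lb_{2k}$, and put
$\beta_{k,s}=\gamma_{k,s}-\gamma_{k,N}$. Then $\beta_{k,N}=0$, and
$\sum_s\alpha_{k,s}$ is a boundary. The cycles with $s<N$ form the
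canonical basis used in \cite{eg04,eg06}. Indeed, the $\alpha$-cycles are
disjoint, and $\alpha_{k,s}$ meets only $\beta_{k,s}$, once and
positively. The $\beta$-cycles have zero mutual intersection numbers,
because the differences $\beta_{k,s}-\beta_{k,s+1}$ are homologous to the
disjoint lifts of small loops around the gaps.

Let $\boldsymbol{e}_{k,s}$ be the standard basis of $\Z^g$. For $s<N$ put
$\ba_{k,s}=\boldsymbol{e}_{k,s}$ and
$\bb_{k,s}=\sum_{j=k}^m\boldsymbol{e}_{j,s}$, and let
\[
\ba_{k,N}=-\sum_{s<N}\ba_{k,s},\qquad \ba_{0,s}=\bb_{k,N}=\bb_{m+1,s}=\bo,
\qquad \bn_{k,s}=\bb_{k,s}-\bb_{k,s+1}.
\]
For all $s$, the periods of $\dd\bv$ over $\alpha_{k,s}$ and over
$\sum_{j\ge k}\beta_{j,s}$ are then $\ba_{k,s}$ and $\Pi\bb_{k,s}$. If
$[\,\cdot\,]$ denotes $1$ for a true statement and $0$ for a false one,
we have
\begin{equation}\label{pairing}
\langle\bb_{k,s},\ba_{j,t}\rangle=[j\ge k]\,\bigl([t=s]-[t=N]\bigr).
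\end{equation}

For $\lb\in C_\pm$ define $\bv_s(\lb)=\int_{P_\infty}^{P^{(s)}}\dd\bv$,
along a path on sheet $s$ lying over $C_\pm$. These functions are bounded
and continuous up to $\li$. They are holomorphic in $(\lb-\lb_k)^{1/N}$
near $\lb_k$, so their boundary values are H\"older continuous on every
bounded closed arc.

\begin{lemma}\label{abel}
We have
\begin{equation}\label{vjump}
\bv_s^--\bv_s^+=\ba_{k,s}\ \text{ on } I_{2k},\qquad
\bv_s^--\bv_{s+1}^+=\Pi\bn_{k,s}\ \text{ on } I_{2k-1}.
\end{equation}
\end{lemma}
\begin{proof}
Each difference is the period over a loop that leaves $P_\infty$ on sheet
$s$ over $C_-$, crosses $\li$ at the given point, and returns over $C_+$.
If it crosses $I_{2k}$, the loop is homologous to $\alpha_{k,s}$, or to
zero when $k=0$. If it crosses $I_{2k-1}$, push both halves onto the part
of $\li$ beyond the crossing point. The pieces over the cuts run along
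glued banks and cancel. What remains is
$\sum_{j\ge k}(\gamma_{j,s}-\gamma_{j,s+1})
=\sum_{j\ge k}(\beta_{j,s}-\beta_{j,s+1})$.
\end{proof}

\subsection{The scalar factor}
By \eqref{period} and \eqref{vjump}, on the cut $I_{2k-1}$ we have
$\theta(\bv_s^-)=\ee^{-2\pi\ii f_k}\theta(\bv_{s+1}^+)$, where
\begin{equation}\label{f}
f_k=\tfrac12\langle\bn_{k,s},\bv_s^-+\bv_{s+1}^+\rangle .
\end{equation}
Note that $f_{m+1}=0$. The next lemma is the key computation.

\begin{lemma}\label{key}
For $1\le k\le m$, the function $f_k$ does not depend on $s$, and
\[
f_k(\lb_{2k-1})=0,\qquad f_k(\lb_{2k})=\frac{N-1}{N}=2\nu .
\]
\end{lemma}
\begin{proof}
By \eqref{pairing}, the period of $\langle\bn_{k,s},\dd\bv\rangle$ over
$\alpha_{j,t}$ is $[j\ge k]([t=s]-[t=s+1])$. This does not change when $s$
and $t$ both increase by one. Since $J\alpha_{j,t}=\alpha_{j,t+1}$, the
differentials $J^*\langle\bn_{k,s+1},\dd\bv\rangle$ and
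$\langle\bn_{k,s},\dd\bv\rangle$ have the same $\alpha$-periods, and so
they are equal. Integrating from the fixed point $P_\infty$ gives
$\langle\bn_{k,s+1},\bv_{t+1}\rangle=\langle\bn_{k,s},\bv_t\rangle$. Hence
$f_k$ does not depend on $s$.

Write $\bb_s$ for $\bb_{k,s}$. Since
$\bv_s^--\bv_{s+1}^+=\Pi(\bb_s-\bb_{s+1})$ and $\Pi$ is symmetric,
\[
f_k=\langle\bb_s,\bv_s^-\rangle-\langle\bb_{s+1},\bv_{s+1}^+\rangle
-\tfrac12\langle\bb_s,\Pi\bb_s\rangle
+\tfrac12\langle\bb_{s+1},\Pi\bb_{s+1}\rangle .
\]
Summing over $s$, we get
\[
Nf_k=\sum_{s=1}^N\langle\bb_s,\bv_s^--\bv_s^+\rangle .
\]
By continuity from the adjacent gaps, $\bv_s^--\bv_s^+$ equals
$\ba_{k-1,s}$ at $\lb_{2k-1}$ and $\ba_{k,s}$ at $\lb_{2k}$. By
\eqref{pairing}, the sum is $0$ in the first case and $N-1$ in the second.
\end{proof}

Now define
\begin{equation}\label{h}
h(\lb)=\exp\sum_{k=1}^m\int_{\lb_{2k-1}}^{\lb_{2k}}
\frac{f_k(\xi)\,\dd\xi}{\xi-\lb}.
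\end{equation}
By \eqref{plemelj} and Lemma~\ref{key}, $h$ has no jumps on the gaps,
$h^-=\ee^{-2\pi\ii f_k}h^+$ on $I_{2k-1}$, and
$|h|\asymp|\lb-\lb_{2k}|^{2\nu}$ near $\lb_{2k}$. Away from the points
$\lb_{2k}$, both $h$ and $1/h$ are bounded.

Let $P_0^{(r)}$ be the point over $\lb_0$ on sheet $r$. As in \cite{eg04},
the integral in \eqref{intro} means
\[
\bu_{rs}(\lb)=\int_{P_0^{(r)}}^{P^{(s)}}\dd\bv:=\bv_s(\lb)-\bv_r(\lb_0).
\]

\begin{proposition}\label{Phi}
There is an admissible matrix $\Phi$ with $\Phi(\lb_0)=1_N$ whose entries
have no zeros in $C_+\cup C_-$ except at $\lb_0$, have no jumps on the
gaps, and satisfy
\begin{equation}\label{Phijump}
\Phi_{rs}^-=\eta_s\,
\ee^{\pi\ii\langle\bn_{k,s},\,\bu_{rs}^-+\bu_{r,s+1}^+\rangle}\,
\Phi_{r,s+1}^+\quad\text{on } I_{2k-1}.
\end{equation}
\end{proposition}
\begin{proof}
Fix $r$, and take $\chi$ from ($\ast$) with $Q=P_0^{(r)}$, $R=P_\infty$
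and $\bz_0=\bv_r(\lb_0)$. Continue one germ of $\chi$ at $P_\infty$ along
the paths that define $\bv_s$, and call the result $\chi_s(\lb)$. The
loops in the proof of Lemma~\ref{abel} show that $\chi_s$ has no jumps on
the gaps, and that
$\chi_s^-=\ee^{2\pi\ii\langle\bn_{k,s},\bz_0\rangle}\chi_{s+1}^+$ on
$I_{2k-1}$. Put
\[
\Phi_{rs}(\lb)=\frac{\lb-\lb_0}{h(\lb)\,\chi_s(\lb)\,w_s(\lb)^{\kappa}} .
\]
The only zero of the functions $\chi_s$ is the simple zero of $\chi_r$ at
$\lb_0$. So $\Phi_{rs}$ is holomorphic and vanishes at most at $\lb_0$.
Moreover $\Phi_{rs}(\lb_0)=0$ for $s\neq r$, and we can scale $\chi$ so
that $\Phi_{rr}(\lb_0)=1$.

The jumps of $h$, $\chi_s$ and $w_s^\kappa$ combine to give the factor
$\eta_s\ee^{2\pi\ii f_k-2\pi\ii\langle\bn_{k,s},\bz_0\rangle}$ on
$I_{2k-1}$. By \eqref{f}, this is \eqref{Phijump}. Finally, the modulus of
the denominator is of exact order
\[
|\lb-\lb_{2k-1}|^{\nu}\ \text{ at }\lb_{2k-1},\qquad
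|\lb-\lb_{2k}|^{2\nu-\nu}\ \text{ at }\lb_{2k},\qquad
|\lb|^{\frac1N+\nu}=|\lb|^{1-\nu}\ \text{ at }\infty .
\]
Hence $\Phi$ is admissible.
\end{proof}

\section{Solution of the Riemann-Hilbert problem}\label{s:main}
When all $c_{k,s}$ and $d_{k,s}$ equal $1$, the jumps are $\PN$ on the
cuts and $1_N$ on the gaps. We call these jumps \emph{canonical}. The
corresponding problem is solved by
\begin{equation}\label{X}
X_{rs}(\lb)=\frac1N\sum_{j=0}^{N-1}
\frac{w_s(\lb)^{\kappa-j}}{w_r(\lb_0)^{\kappa-j}} .
\end{equation}
Indeed, $X$ is admissible because $|\kappa-j|\le N\nu$. It has the
canonical jumps by \eqref{wjump}, and summing a geometric progression
gives $X(\lb_0)=1_N$. Since $\PN$ is orthogonal, Lemma~\ref{liouville}
gives $XX^{\top}=1_N$. By the same lemma $AX^{\top}$ is constant for any
admissible $A$ with the canonical jumps, so that
\begin{equation}\label{unique}
A(\lb)=A(\lb_0)X(\lb).
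\end{equation}

\begin{theorem}[Main Theorem, Enolski and Grava]\label{main}
For $1\le k\le m$ and $1\le s\le N-1$ let
\begin{equation}\label{char}
\epsilon_{k,s}=\frac1{2\pi\ii}\log\frac{c_{k,s}}{c_{k+1,s}},\qquad
\delta_{k,s}=\frac1{2\pi\ii}\log d_{k,s},
\end{equation}
with any choice of the logarithms, and assume that
$\theta\pq(\bo)\neq0$. Then $\theta(\bo)\ne0$, and the functions
\begin{equation}\label{Y}
Y_{rs}(\lb)=X_{rs}(\lb)\,
\frac{\theta\pq(\bu_{rs}(\lb))}{\theta(\bu_{rs}(\lb))}\,
\frac{\theta(\bo)}{\theta\pq(\bo)},\qquad r,s=1,\dots,N,
\end{equation}
have only removable singularities in $C_+\cup C_-$. The matrix $Y$ solves
the R-H problem \eqref{RH}, and $\det Y(\lb)\neq0$ for
$\lb\neq\lb_1,\dots,\lb_{2m+1},\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1: a holomorphic solution.} Consider the matrix
\[
Z_{rs}=\Phi_{rs}\,\theta\pq(\bu_{rs}).
\]
It is admissible, because $\bu_{rs}$ is bounded. Since
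$\bu_{rr}(\lb_0)=\bo$, we have $Z(\lb_0)=\theta\pq(\bo)1_N$. By
\eqref{char},
\[
\ee^{2\pi\ii\langle\bd,\ba_{k,s}\rangle}=d_{k,s},\qquad
\ee^{2\pi\ii\langle\be,\bb_{k,s}\rangle}=c_{k,s},
\]
and this includes the cases $s=N$, $d_{0,s}$ and $c_{m+1,s}$. Now apply
\eqref{period} and \eqref{vjump}. On $I_{2k}$ we get
$Z_{rs}^-=d_{k,s}Z_{rs}^+$. On $I_{2k-1}$ the non-constant exponential in
\eqref{period} cancels the one in \eqref{Phijump}, which leaves
\[
Z_{rs}^-=\eta_s\,\ee^{-2\pi\ii\langle\be,\bn_{k,s}\rangle}Z_{r,s+1}^+
=\eta_s\frac{c_{k,s+1}}{c_{k,s}}\,Z_{r,s+1}^+ .
\]
These are the conditions \eqref{entries}. So $Z/\theta\pq(\bo)$ solves the
R-H problem.

\smallskip
\emph{Step 2: identification with \eqref{Y}.} We claim that
\begin{equation}\label{claim}
\theta(\bo)\ne0\qquad\text{and}\qquad
\Phi_{rs}\,\theta(\bu_{rs})=\theta(\bo)X_{rs}.
\end{equation}
Let $W\subset\C^g$ be the set of all vectors $\bv_s(\lb)-\bv_r(\lb_0)$, as
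$r$, $s$, $\lb\in C_+\cup C_-$ and $\lb_0\in C_+$ vary. Since $\bo\in W$
and $\theta\not\equiv0$, some partial derivative of $\theta$ is not
identically zero on $W$. Let $\psi$ be such a derivative of least order
$n\ge0$.

The derivatives of lower order vanish on the closure of $W$. By Leibniz's
rule, $\psi$ therefore satisfies \eqref{period}, with $\bd=\be=\bo$,
whenever $\bz$ lies in that closure. Step 1 used \eqref{period} only at
the points $\bz=\bu_{rs}^+$, which do lie there. So the admissible matrix
$(\Phi_{rs}\psi(\bu_{rs}))$ has the canonical jumps, and \eqref{unique}
gives
\begin{equation}\label{psi}
\Phi_{rs}\,\psi(\bu_{rs})=\psi(\bo)X_{rs}\qquad\text{for every }\lb_0\in C_+ .
\end{equation}
It follows that $\psi(\bo)\neq0$, since otherwise $\psi$ would vanish on
$W$.

Suppose that $n\ge1$. Then $\psi=\partial\varphi/\partial z_i$ for some
$i$, where $\varphi$ vanishes on $W$. Differentiating
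$\varphi(\bv_1(\lb)-\bv_1(\lb_0))=0$ with respect to $\lb$ at $\lb=\lb_0$,
we find
\[
\sum_{j=1}^g\frac{\partial\varphi}{\partial z_j}(\bo)\,
\dd v_j(P_0^{(1)})=0\qquad\text{for every }\lb_0\in C_+ .
\]
The $\dd v_j$ are linearly independent, so all the coefficients vanish.
This contradicts $\psi(\bo)\ne0$. Hence $n=0$ and $\psi=\theta$, and
\eqref{claim} follows from \eqref{psi}.

The function $X_{rs}$ is $w_s^{-\kappa}$ times a non-zero polynomial in
$w_s$, so its zeros are isolated. By \eqref{claim}, so are the zeros of
$\theta(\bu_{rs})$, and
$\Phi_{rs}=\theta(\bo)X_{rs}/\theta(\bu_{rs})$. Thus \eqref{Y} is the
solution $Z/\theta\pq(\bo)$ of Step 1.

\smallskip
\emph{Step 3: the determinant.} Since $\theta\mpq(\bo)=\theta\pq(\bo)\ne0$,
Step 1 also gives a solution $\widehat Y$ for the characteristics
$-\bd,-\be$. These correspond to the inverse constants, so $\widehat Y$
has the jumps $(G_k^{\top})^{-1}$. Lemma~\ref{liouville} and the
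normalization at $\lb_0$ give
\begin{equation}\label{inverse}
Y\widehat Y^{\top}=1_N .
\end{equation}
This holds in $C_+\cup C_-$ and for the boundary values on each $I_k$.
Hence $\det Y\ne0$ there.
\end{proof}

\begin{remark}
By \eqref{inverse} and Lemma~\ref{liouville}, $Y$ is the only admissible
solution of \eqref{RH}.
\end{remark}

\begin{remark}
The divisor that the proof in \cite{eg04} obtains from the Riemann
constants can now be read off. The row with entries
$\theta(\bv_s)/(h\,w_s^\kappa)$ is admissible and has the canonical jumps.
By \eqref{unique} and \eqref{X}, $\theta(\bv_s)/h$ is a polynomial in
$w_s$. It tends to $\theta(\bo)$ at infinity, so
\[
\theta(\bv_s(\lb))=\theta(\bo)\,h(\lb).
\]
Thus $\theta\bigl(\int_{P_\infty}^P\dd\bv\bigr)$ vanishes to order $N-1$
at each point over $\lb_2,\lb_4,\dots,\lb_{2m}$, and nowhere else.
\end{remark}

\section{Conclusion}
We have proved the formula of Enolski and Grava for all $N$ and $m$, for
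complex branch points, and for all constants with $\theta\pq(\bo)\neq0$.
From the theory of compact Riemann surfaces we needed only the basic
Abelian differentials and their bilinear relations. The Riemann constants
are replaced by the two endpoint values in Lemma~\ref{key}. The
non-special divisors, the Szeg\"o kernel and Fay's identity are replaced
by Lemma~\ref{liouville} and the short argument with derivatives in
Step~2.

The cyclic symmetry is essential to this proof, since it makes the density
$f_k$ the same on all sheets. The argument therefore does not cover the
general coverings of \cite{kor04}. We have also not considered the
$\tau$-function or the Thomae formula, which are separate results of
\cite{eg04}.

\begin{thebibliography}{99}

\bibitem{dikz99}
P.~Deift, A.~Its, A.~Kapaev and X.~Zhou.
\newblock On the algebro-geometric integration of the Schlesinger equations.
\newblock {\em Commun. Math. Phys.}, 203:613--633, 1999.

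\bibitem{eg04}
V.~Z. Enolski and T.~Grava.
\newblock Singular $Z_N$-curves and the Riemann-Hilbert problem.
\newblock {\em Int. Math. Res. Not.}, no.~32:1619--1683, 2004.
\newblock Section and theorem numbers refer to the preprint
arXiv:math-ph/0306050.

\bibitem{eg06}
V.~Z. Enolski and T.~Grava.
\newblock Thomae type formulae for singular $Z_N$ curves.
\newblock {\em Lett. Math. Phys.}, 76:187--214, 2006.

\bibitem{fk80}
H.~M. Farkas and I.~Kra.
\newblock {\em Riemann Surfaces}.
\newblock Springer, New York, 1980.

\bibitem{fa73}
J.~D. Fay.
\newblock {\em Theta Functions on Riemann Surfaces}.
\newblock Lecture Notes in Mathematics 352. Springer, Berlin, 1973.

\bibitem{kk98}
A.~V. Kitaev and D.~A. Korotkin.
\newblock On solutions of the Schlesinger equations in terms of
theta-functions.
\newblock {\em Int. Math. Res. Not.}, no.~17:877--905, 1998.

\bibitem{kor04}
D.~Korotkin.
\newblock Solution of matrix Riemann-Hilbert problems with
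quasi-permutation monodromy matrices.
\newblock {\em Math. Ann.}, 329:335--364, 2004. arXiv:math-ph/0306061.

\bibitem{km11}
A.~Kuijlaars and M.~Y. Mo.
\newblock The global parametrix in the Riemann-Hilbert steepest descent
analysis for orthogonal polynomials.
\newblock {\em Comput. Methods Funct. Theory}, 11:161--178, 2011.
arXiv:0909.5626.

\bibitem{mu53}
N.~I. Muskhelishvili.
\newblock {\em Singular Integral Equations}.
\newblock Noordhoff, Groningen, 1953.

\bibitem{pl64}
J.~Plemelj.
\newblock {\em Problems in the Sense of Riemann and Klein}.
\newblock Interscience, New York, 1964.

\bibitem{zv71}
E.~I. Zverovich.
\newblock Boundary value problems in the theory of analytic functions in
H\"older classes on Riemann surfaces.
\newblock {\em Russian Math. Surveys}, 26(1):117--192, 1971.

\end{thebibliography}
\end{document}
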